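\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Blind Search on the Integers and Decreasing Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A token starts at a uniformly random point of $\{1,\dots,n\}$. In each round a step size is drawn from a fixed distribution $\mu$ and subtracted from the token's position, unless the result would be negative. Dietzfelbinger, Rowe, Wegener, and Woelfel proved that the number $T$ of rounds needed to reach $0$ has expectation $\Omega((\log n)^2)$, whatever $\mu$ is. We give a half-page proof by counting. A starting point that is brought to $0$ within $t$ rounds is determined by a strictly decreasing subsequence of the first $t$ step sizes, and the expected number of such subsequences is at most $e^{2\sqrt t}$. Hence $\Pr(T\le t)\le e^{2\sqrt t}/n$.
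\end{abstract}

\section{Introduction}

Let $\mu$ be a probability distribution on $\{1,\dots,n\}$. \emph{Blind search} with strategy $\mu$ is the following process on $A=\{0,\dots,n\}$.
\begin{itemize}
\item A token is put on a uniformly random point of $\{1,\dots,n\}$.
\item Each round draws a fresh step size $d$ from $\mu$. If the current position $a$ is at least $d$, the round is \emph{accepted} and the new position is $a-d$. Otherwise the round is \emph{rejected} and nothing changes.
\end{itemize}
We write $T$ for the time at which the token arrives at $0$. Dietzfelbinger, Rowe, Wegener, and Woelfel~\cite{DRWW08} showed that $\min_\mu\E_\mu(T)=\Theta((\log n)^2)$. The upper bound takes a few lines. Their main theorem is the lower bound, valid for all $\mu$.

The purpose of this note is to derive that lower bound from an injection and a first-moment estimate. The argument needs no potential function, auxiliary Markov chain, or drift theorem, and it does not sort step sizes by order of magnitude. It also shows that $T\ge(\frac14-o(1))(\ln n)^2$ with probability $1-o(1)$.

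\subsection{Motivation and Background}

The process models a local search heuristic that minimizes an unknown function of one variable by random perturbations, keeps only improvements, and never adapts the distribution of the perturbations. The lower bound says that such a heuristic cannot do essentially better than to give all scales equal weight.

The proof in~\cite{DRWW08} first replaces the token by a Markov chain that records an interval in which the token is uniformly distributed. It then constructs a potential, depending on $\mu$, that starts at $\Omega((\log n)^2)$, and bounds its expected loss per round by a constant, treating each kind of transition separately. The journal version~\cite{DRWW10} also covers real positions and step sizes. For the related problem of greedy routing in small-world graphs, Dietzfelbinger and Woelfel obtained lower bounds by means of a cost function~\cite{DW09} and by an induction over a ``budget game''~\cite{DW13}. Recently, Bierwirth, Doerr, and Lengler~\cite[Lemma~3.2]{BDL26} showed that $T=\Omega((\log n)^2)$ with probability at least $\frac12$, and applied this to sorting. Their proof relies on the chain and the potential of~\cite{DRWW08}.

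Two ingredients of our proof are classical. Lemma~\ref{lem:moment} is the first-moment calculation for monotone subsequences of a random sequence; see Hammersley~\cite{Ham72} and Lifschitz and Pittel~\cite{LP81}. Lemma~\ref{lem:main} uses the familiar fact that a down-set of a finite partial order is determined by its maximal elements. Both lemmas are proved in full below. Our contribution is the link between blind search and decreasing subsequences, which we have not seen elsewhere.

\subsection{Formalization}

For integers $a,b$, let $[a,b]=\{a,\dots,b\}$. Let $D_1,D_2,\ldots$ be independent with distribution $\mu$, and let $R_0$ be uniform on $[1,n]$ and independent of them. The position after round $i$ is
\[
R_i=\begin{cases}R_{i-1}-D_i&\text{if }D_i\le R_{i-1},\\ R_{i-1}&\text{otherwise,}\end{cases}
\]
and $T=\min\{t\mid R_t=0\}$, with $\min\emptyset=\infty$. No assumption is made on $\mu$.

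\section{Upper bound}

For completeness we recall the argument of~\cite{DRWW08}, slightly adapted. Put $L=\lfloor\log_2 n\rfloor$ and let $\mu$ be uniform on $\{2^0,2^1,\dots,2^L\}$. While $2^j\le R_i<2^{j+1}$, a step of size $2^j$ is accepted and takes the token below $2^j$ for good. The expected wait for this step size is $L+1$. Summing over $j\in[0,L]$ gives $\E_\mu(T)\le(L+1)^2$.

\section{Lower bound}

\begin{theorem}\label{thm:main}
For every $n\ge1$, every distribution $\mu$ on $[1,n]$, and every integer $t\ge0$,
\begin{equation}\label{eq:tail}
\Pr(T\le t)\le \frac{e^{2\sqrt t}}{n}.
\end{equation}
In particular, $\E_\mu(T)\ge\frac1{16}(1-n^{-1/2})(\ln n)^2=\Omega((\log n)^2)$.
\end{theorem}

The proof consists of Sections~\ref{sec:application} and~\ref{sec:proof}.

\subsection{Intuition}

Fix the first $t$ step sizes and ask how many starting points they bring to $0$. Such a point is the sum of its accepted steps, so there are at most $2^t$ of them. This gives only $\Omega(\log n)$.

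However, most sets of rounds cannot be the set of accepted rounds. The token never moves up, so if a step is accepted, then so was every earlier step of at most the same size. It is therefore enough to name the accepted steps that exceed all later accepted steps. For example, let the step sizes be
\[
2,\ \mathbf 7,\ 6,\ 1,\ \mathbf 3,\ 5,\ \mathbf 1 .
\]
Starting from $14$, the token accepts $2,7,1,3,1$. These are the three bold steps, together with the steps that are followed by a bold step at least as large. The bold steps decrease, and a random sequence has far fewer than $2^t$ decreasing subsequences.

\subsection{Decreasing subsequences: Definition and application}\label{sec:application}

\begin{definition}
A set $\{i_1<\dots<i_k\}\subseteq[1,t]$, $k\ge0$, is \emph{decreasing} if $D_{i_1}>\dots>D_{i_k}$. Let $Z_t$ be the number of decreasing subsets of $[1,t]$.
\end{definition}

\begin{lemma}\label{lem:moment}
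$\E(Z_t)\le e^{2\sqrt t}$.
\end{lemma}

\begin{proof}
For $k$ given rounds, the $k!$ strict orderings of their step sizes are disjoint and equally likely events. So a given $k$-element set is decreasing with probability at most $1/k!$, and
\[
\E(Z_t)\le\sum_{k=0}^t\binom tk\frac1{k!}
\le\sum_{k\ge0}\Bigl(\frac{t^{k/2}}{k!}\Bigr)^2
\le\Bigl(\sum_{k\ge0}\frac{t^{k/2}}{k!}\Bigr)^2=e^{2\sqrt t}.\qedhere
\]
\end{proof}

\begin{lemma}[\textbf{Main Lemma}]\label{lem:main}
For any fixed values of $D_1,\dots,D_t$, at most $Z_t$ starting points $R_0$ lead to $R_t=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $R_0$ is uniform and independent of the step sizes, Lemma~\ref{lem:main} gives $\Pr(T\le t\mid D_1,\dots,D_t)\le Z_t/n$. Taking expectations and using Lemma~\ref{lem:moment} proves~\eqref{eq:tail}. With $t=\lfloor(\ln n)^2/16\rfloor$ we find that $T>(\ln n)^2/16$ with probability at least $1-n^{-1/2}$, and the bound on $\E_\mu(T)$ follows.
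\end{proof}

\subsection{Proof of the Main Lemma (Lemma~\ref{lem:main})}\label{sec:proof}

Take a starting point with $R_t=0$ and consider rounds $1,\dots,t$. Call an accepted round a \emph{record} if its step size is strictly larger than that of every later accepted round. The records form a decreasing set. We claim that
\begin{equation}\label{eq:decode}
\text{round $i$ is accepted}\iff\text{there is a record $j\ge i$ with $D_j\ge D_i$.}
\end{equation}
If $i$ is accepted, then among the accepted rounds $j\ge i$ take the last one of maximum step size. It is a record, and $D_j\ge D_i$. Conversely, if $j$ is as in~\eqref{eq:decode}, then $R_{i-1}\ge R_{j-1}\ge D_j\ge D_i$, so $i$ is accepted.

By~\eqref{eq:decode}, the set of records determines the accepted rounds. As $R_t=0$, their step sizes add up to $R_0$. Hence distinct starting points with $R_t=0$ yield distinct decreasing sets.\qed

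\subsection{Further consequences}

Theorem~\ref{thm:main} is now proved. We add three by-products of the argument.

\begin{remark}\label{rem:constant}
For $0<\delta<1$, inequality~\eqref{eq:tail} shows that $T>\frac14(1-\delta)^2(\ln n)^2$ with probability at least $1-n^{-\delta}$. The choice $\delta=(\ln n)^{-1/2}$ gives $\E_\mu(T)\ge(\frac14-o(1))(\ln n)^2$, uniformly in $\mu$.
\end{remark}

\begin{remark}
In the continuous process of~\cite{DRWW10}, step sizes are real, $R_0$ is uniform on the real interval $[0,n+1)$, and $T$ is the first time with $R_t<1$. The proof of~\eqref{eq:decode} is unchanged. If $R_t<1$, the set of records thus confines $R_0$ to an interval of length $1$. Hence $\Pr(T\le t)\le e^{2\sqrt t}/(n+1)$.
\end{remark}

The second open problem in~\cite{DRWW08} concerns arbitrary \emph{unimodal} functions $f\colon A\to\mathbb R$, which strictly decrease on $[0,x_0]$ and strictly increase on $[x_0,n]$ for some $x_0\in A$. Let the token start uniformly in $A$. In round $i$ it moves from $x$ to $x+D_i$ or $x-D_i$ if that point is in $A$ and has a strictly smaller $f$-value. Only the move in the direction of $x_0$ can qualify. Let $T_f$ be the time at which $x_0$ is reached.

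\begin{proposition}
For every unimodal $f$, every $\mu$, and every integer $t\ge0$, we have $\Pr(T_f\le t)\le e^{2\sqrt{2t}}/(n+1)$. Hence $\E_\mu(T_f)=\Omega((\log n)^2)$.
\end{proposition}

\begin{proof}
Let $B(x)=\{y\in A\mid f(y)<f(x)\}$. For $x\ne x_0$ this is an interval that contains $x_0$ and is adjacent to $x$, and $B(x_0)=\emptyset$. So a step of size $d$ is accepted at $x$ exactly if $d\le|B(x)|$. Since $|B(R_i)|$ never increases, \eqref{eq:decode} holds by the same proof, with $|B(R_i)|$ in place of $R_i$.

It remains to recover the directions of the moves. Suppose that round $i$ moves the token from $x$ to $y$, and that the next move has the opposite direction. Then $x_0$ lies strictly between $x$ and $y$. So does the whole interval $B(y)$, as it contains $x_0$ but neither $x$ nor $y$. Thus $|B(y)|<D_i$, and $i$ is a record. Also, the last accepted round in $[1,t]$ is a record. Every other move therefore has the direction of the next record.

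For fixed $D_1,\dots,D_t$, the records and their directions thus determine all moves, and hence determine $R_0$ if $R_t=x_0$. A set of $k$ records can be given directions in $2^k$ ways, so as before
\[
(n+1)\Pr(T_f\le t)\le\sum_{k=0}^t\binom tk\frac{2^k}{k!}\le e^{2\sqrt{2t}}.
\]
For the expectation, take $t=\lfloor(\ln n)^2/32\rfloor$.
\end{proof}

\section{Open problems}

1. Does $\min_\mu\E_\mu(T)/(\ln n)^2$ converge, and to what value? By Section~2 and Remark~\ref{rem:constant}, its limit points lie between $1/4$ and $1/(\ln2)^2$.

\medskip\noindent
2. Is there a similarly short counting proof of the $\Omega((\log n)^2/k)$ bound of~\cite{DW09} for greedy routing with $k=O(\log n)$ long-range contacts per node?

\end{document}
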